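\documentclass{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\numberwithin{equation}{section}

\title{A Short Proof of the Quantitative Central Limit Theorem for Underdamped Langevin Dynamics on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye, Wang and Zhang recently showed that time averages of the underdamped Langevin dynamics on a complete Riemannian manifold satisfy a central limit theorem at the rate $t^{-1/2}$ in the Wasserstein-1 distance. Their coefficient is explicit in the damping rate, the Poincar\'e constant and the curvature bound. We give a short proof of this theorem at full strength, including the estimates on which it rests. First, two moment equations and one completed square give their $L^2$ decay, with the same rate and prefactor. Second, the same two equations give their bounds on the asymptotic variance. Third, a symmetry of the generator gives their comparison of the mixing time with the normalized variance, with a smaller upper constant. Finally, the central limit theorem follows from Lindeberg's method and an induction. Their assumption of a discrete spectrum is not needed.
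\end{abstract}

\section{Introduction}

Let $\cX$ be a complete Riemannian manifold, $U$ a potential on $\cX$, and $\gamma>0$ a damping rate. The underdamped Langevin dynamics is the process $Z_t=(X_t,V_t)$ on the tangent bundle $T\cX$ that solves
\begin{equation}\label{eq:uld}
\D X_t=V_t\,\D t,\qquad \D V_t=-\bigl(\nabla U(X_t)+\gamma V_t\bigr)\D t+\sqrt{2\gamma}\,\D B_t .
\end{equation}
We start it from its invariant distribution $\mu\propto e^{-U(x)-|v|^2/2}\,\D x\,\D v$. Suppose that $\mathrm{Ric}+\nabla^2U\ge-K$ and that the position marginal $\bar\mu$ satisfies a Poincar\'e inequality with constant $m^{-1}$. Put
\[
\alpha:=\frac{\gamma+\sqrt m+\sqrt K}{\gamma}.
\]
For a function $f$ of the position with asymptotic variance $\sigma_f^2$, Ye, Wang and Zhang \cite[Theorem~7]{YWZ} proved that
\begin{equation}\label{eq:clt}
\mathcal W_1\Bigl(\mathrm{Law}\Bigl(\frac1{\sqrt t}\int_0^t\bigl(f(X_s)-\mu(f)\bigr)\D s\Bigr),\ \mathcal N(0,\sigma_f^2)\Bigr)
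\le\frac{C\gamma\alpha^2}{m^{3/2}}\,(1+\log\alpha)\,\frac{\norm{\nabla f}_\infty}{\sqrt t}
\end{equation}
with a universal constant $C$. The bound loses no logarithm of $t$, and it does not deteriorate when $\sigma_f$ is small. We regard \eqref{eq:clt} as the main theorem of \cite{YWZ}. It depends on their decay theorem and their variance bounds, so we prove these too. The proof becomes shorter in two places.

The first is the decay of the semigroup. In \cite{YWZ} it is obtained by expanding in eigenfunctions, solving a variational problem in time for each mode, assembling a space-time test function, and taking three successive limits. We use instead that the density $a$ and the current $b$ of a solution obey the equations of a forced damped oscillator (Lemma~\ref{lem:moments}). Differentiating one weighted norm of $\beta a+b$, for a suitable number $\beta$, gives exactly the rate of \cite{YWZ}. At rest, the same equations give the variance bounds.

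The second is the Gaussian approximation. In \cite{YWZ} it uses a second Poisson equation, three coupled It\^o formulas, the kernels of the linearized Korteweg--de Vries equation, and a family of H\"older exponents. We sample the Poisson martingale once per relaxation time and compare it with an ordinary Gaussian random walk. The third-order term, which those kernels serve to cancel, is bounded by the very distance being estimated and is then absorbed (Lemma~\ref{lem:mart}). What remains is to estimate one fourth moment.

Section~\ref{sec:related} describes earlier work and what we take from it. Sections~\ref{sec:prelim} and~\ref{sec:notation} contain the background and the assumptions, Section~\ref{sec:results} the statements, and Section~\ref{sec:conclusion} a summary. All proofs are in the appendices.

\section{Related works}\label{sec:related}

\subsection{Convergence of the underdamped Langevin dynamics}

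Modified $L^2$ functionals go back to H\'erau \cite{Herau} and to Dolbeault, Mouhot and Schmeiser \cite{DMS}. Cao, Lu and Wang \cite{CLW} found the decay rate of order $m/(\gamma\alpha^2)$ in $\mathbb R^d$ by a space-time Poincar\'e inequality, and Eberle and L\"orler \cite{EL1} carried that method to manifolds. Fan, Li and Lu \cite{FLL} recovered the same order with a modified $L^2$ functional. Eberle and L\"orler \cite{EL2} gave another short approach, through the singular value gap of the two-point motion.

Our proof of the decay is closest in method to \cite{FLL}, whose rate is smaller than that of \cite{YWZ}. Our corrector is a perfect square rather than a cross term. Its form was suggested by a boundary term in \cite[Appendix~A.4]{YWZ}. Testing against $g$ and $v\cdot\nabla g$ and then applying Bochner's formula is standard in this subject. The passage from integrated to pointwise decay in Lemma~\ref{lem:lyap} is as in \cite{YWZ}.

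Block estimates for the inverse of the generator appear in \cite{BFLS}. The one in Appendix~\ref{app:mixing} is the zero-frequency case of an estimate in \cite{YWZ}, and the lower bounds on the mixing time follow \cite{YWZ,EL2}. The indefinite form defined by reversing the velocity was used by H\'erau, Hitrik and Sj\"ostrand \cite{HHS}. We use it to build a Lyapunov function, in place of the resolvent bounds on the imaginary axis and the Gearhart--Pr\"uss theorem of \cite{YWZ}.

\subsection{Convergence of time averages}

The reduction to a martingale by the Poisson equation is classical \cite{Bha}. Combining Lindeberg's method with an induction is due to Bergstr\"om \cite{Berg}. It was adapted to martingales by Bolthausen \cite{Bolt}, to weakly dependent sequences by Rio \cite{Rio}, and to the distance $\mathcal W_1$ by P\`ene \cite{Pene}. Dedecker and Rio \cite[Theorem~3.2]{DR} obtained the rate $n^{-1/2}$ in $\mathcal W_1$ for stationary martingale differences by a fourth-order expansion, and Zhang and Xie \cite{ZX} obtained it for geometrically ergodic chains.

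Lemma~\ref{lem:mart} belongs to this line of work, and neither its method nor the rate is new. The point is that for a chain contracting $L^2$ the argument fits on a page and gives a constant linear in $\norm{D_1}_4^2$, which is what \eqref{eq:clt} requires. The interpolation step and the moment bounds \eqref{eq:fmoments} are taken from \cite{YWZ} and are reproved here.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}$ for the norm of $L^2(\mu)$, and $L^2_0(\mu)$ for the subspace of centered functions. Functions on $\cX$ are also viewed as functions on $T\cX$.

\subsection{The diffusion operator on the manifold}

Let $\bar\cL=\Delta-\nabla U\cdot\nabla$. We use three textbook facts \cite{BGL}.

First, on a complete manifold $\bar\cL$ is essentially self-adjoint on $C_c^\infty(\cX)$ in $L^2(\bar\mu)$. The domain of $\Lambda:=(-\bar\cL)^{1/2}$ consists of the $g\in L^2(\bar\mu)$ with weak gradient in $L^2(\bar\mu)$, and $\norm{\Lambda g}=\norm{\nabla g}$. The Poincar\'e inequality therefore gives $\Lambda\ge\sqrt m$ on
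\[
\cH:=\{g\in L^2(\bar\mu):\mu(g)=0\},
\]
and $\Lambda^2C_c^\infty(\cX)$ is dense in $\cH$. The inverse $\Lambda^{-1}$ is always taken on $\cH$.

Second, the integrated Bochner formula and the curvature bound give
\begin{equation}\label{eq:bochner}
\mu\bigl(|\nabla^2g|^2\bigr)\le\norm{\Lambda^2g}^2+K\norm{\Lambda g}^2,\qquad g\in C_c^\infty(\cX),
\end{equation}
where $|\nabla^2g|$ is the Hilbert--Schmidt norm.

Third, under a Poincar\'e inequality every Lipschitz function has finite moments of all orders.

\subsection{Underdamped Langevin dynamics}

Equation \eqref{eq:uld} is read in an orthonormal frame that is parallel along $X_t$. As in \cite{YWZ}, we start from the standard facts that its solution is a nonexplosive Markov process and that $\mu$ is invariant; see \cite[Theorem~3.5]{Kha} and \cite[Section~4.1]{EL1}. Its semigroup $e^{t\cL}$ contracts every $L^p(\mu)$. On $C_c^\infty(T\cX)$ the generator is
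\[
\cL=\cA+\mathcal S,\qquad \cA=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad \mathcal S=\gamma(\Delta_v-v\cdot\nabla_v),
\]
where $\nabla_x$ is the horizontal gradient. The operator $\cA$ is antisymmetric, and it annihilates functions of the energy $H:=U-\inf U+\frac12|v|^2$. Let $\Pi_0$ denote the average over the velocity, which is the orthogonal projection of $L^2(\mu)$ onto $L^2(\bar\mu)$.

For $\psi\in C_c^\infty(T\cX)$, integration by parts and the Gaussian Poincar\'e inequality give
\begin{gather}
\mu(\psi\,\cL\psi)=-\gamma\norm{\nabla_v\psi}^2,\qquad \norm{\psi-\Pi_0\psi}\le\norm{\nabla_v\psi},\label{eq:energy}\\
\mu(\varrho\,\cL\psi)=-\mu(\psi\,\cA\varrho)-\gamma\,\mu(\nabla_v\psi\cdot\nabla_v\varrho),\label{eq:form}\\
\mu(\nabla_v\psi\cdot W)=\mu\bigl(\psi\,(v\cdot W-\nabla_v\cdot W)\bigr).\label{eq:gauss}
\end{gather}
Here $\varrho$ is smooth with $\varrho,\cA\varrho,\nabla_v\varrho\in L^2(\mu)$, and $W\in L^2(\mu)$ is a field that is affine in $v$. By It\^o's formula,
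\begin{equation}\label{eq:ito}
\psi(Z_t)-\psi(Z_0)-\int_0^t\cL\psi(Z_s)\,\D s\quad\text{is a martingale with variance }2\gamma t\norm{\nabla_v\psi}^2 .
\end{equation}
The space $C_c^\infty(T\cX)$ is a core of $\cL$ in $L^2(\mu)$; Appendix~\ref{app:core} recalls the proof. By the first identity in \eqref{eq:energy}, $\nabla_v$ is continuous in the graph norm of $\cL$. Hence \eqref{eq:energy}--\eqref{eq:ito} hold for every $\psi\in\Dom(\cL)$.

\subsection{Poisson equation}

By Theorem~\ref{thm:decay} below, $\cR:=\int_0^\infty e^{t\cL}\,\D t$ is a bounded operator on $L_0^2(\mu)$, and so it is the inverse of $-\cL$ there. For $f\in L^2(\bar\mu)$, the Poisson solution and the asymptotic variance are
\[
\phi:=\cR\bigl(f-\mu(f)\bigr),\qquad \sigma_f^2:=2\gamma\norm{\nabla_v\phi}^2=2\mu(f\phi).
\]
The last equality is \eqref{eq:energy}.

\section{Notations and assumptions}\label{sec:notation}

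We write $\norm{\cdot}_p$ for the $L^p$ norm of a function under $\mu$ or of a random variable, and $\norm{\cdot}_\infty$ for the supremum norm. For laws on $\mathbb R$, the distance $\mathcal W_1(\nu,\nu')$ is the supremum of $\nu(\ell)-\nu'(\ell)$ over $1$-Lipschitz functions $\ell$. The letter $C$ and the symbol $O(\cdot)$ stand for universal constants. The following assumptions are in force throughout.

\begin{assumption}[manifold]
$\cX$ is a complete, connected, oriented Riemannian manifold of dimension $d\ge1$ without boundary.
\end{assumption}

\begin{assumption}[curvature]
$U$ is smooth and bounded below, and $\mathrm{Ric}+\nabla^2U\ge-K$ for some $K\ge0$.
\end{assumption}

\begin{assumption}[Poincar\'e]
$e^{-U}$ is integrable, and there is $m>0$ such that $m\norm{g-\mu(g)}^2\le\norm{\nabla g}^2$ for all $g\in C^1(\cX)$ with $g,\nabla g\in L^2(\bar\mu)$.
\end{assumption}

These are the assumptions of \cite{YWZ}, except that $m$ need not be optimal and the spectrum of $\bar\cL$ need not be discrete.

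\section{Main results}\label{sec:results}

Table~\ref{tab:proofs} matches our statements with those of \cite{YWZ}. The proof of Theorem~\ref{thm:clt} uses Theorems~\ref{thm:decay} and~\ref{thm:variance}, but not Theorem~\ref{thm:mixing}.

\begin{table}[!htb]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{result} & \textbf{proof} & \textbf{counterpart in \cite{YWZ}} & \textbf{bound}\\
\midrule
Theorem~\ref{thm:decay} & Appendix~\ref{app:decay} & Theorem 1 & same\\
Theorem~\ref{thm:variance} & Appendix~\ref{app:variance} & estimates in Theorem 2 and Corollary 3(ii) & same\\
Theorem~\ref{thm:mixing} & Appendix~\ref{app:mixing} & Theorem 6 & smaller upper bound\\
Theorem~\ref{thm:clt} & Appendix~\ref{app:clt} & Theorem 7 & same\\
\bottomrule
\end{tabular}
\caption{The results and their proofs.}\label{tab:proofs}
\end{table}

\subsection{Decay of the semigroup}

\begin{theorem}\label{thm:decay}
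Let $\beta$ be the positive solution of
\begin{equation}\label{eq:beta}
1+\frac Km+\Bigl(\frac\gamma{\sqrt m}+\beta\Bigr)^2=\frac1{\beta^2},
\end{equation}
and let $\lambda:=\gamma\beta^2/(1+\beta^2)$. Then
\[
\norm{e^{t\cL}\psi}^2\le e^{1-2\lambda t}\norm\psi^2\qquad\text{for all }\psi\in L_0^2(\mu)\text{ and }t\ge0 .
\]
Moreover,
\begin{equation}\label{eq:rate}
\lambda=\frac{m\gamma}{(\gamma+\beta\sqrt m)^2+2m+K}
\ge\frac{m\gamma}{\gamma^2+2\sqrt{\frac{\sqrt5-1}2}\,\gamma\sqrt m+\frac{3+\sqrt5}2m+K}
\ge\frac m{3\gamma\alpha^2}.
\end{equation}
\end{theorem}

\subsection{Bounds on the asymptotic variance}

\begin{theorem}\label{thm:variance}
For $f\in\cH$ and $g\in\Dom(\Lambda)$,
\begin{equation}\label{eq:variance}
\sigma_f^2\le\frac{2(\gamma^2+m+K)}{m\gamma}\norm f^2,\qquad
\norm\phi^2\le\frac{\gamma^2+2m+K}{2m\gamma}\,\sigma_f^2,\qquad
\mu(fg)^2\le\frac{\sigma_f^2}{2\gamma}\norm{\nabla g}^2 .
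\end{equation}
\end{theorem}

In particular, $\sigma_f>0$ when $f\ne0$. By \eqref{eq:rate} we also have $\norm\phi^2\le\sigma_f^2/(2\lambda)$.

\subsection{Relation to the mixing time}

Let $\mathbb V:=\sup\{\sigma_f^2:f\in\cH,\ \norm f=1\}$ be the normalized variance. Let $t_{\rm mix}$ be the infimum of the times $t$ at which $e^{t\cL}$ has norm at most $e^{-1}$ on $L_0^2(\mu)$.

\begin{theorem}\label{thm:mixing}
The mixing time satisfies
\[
\frac{1-e^{-1}}2\max\Bigl(\mathbb V,\frac1\gamma\Bigr)\le t_{\rm mix}\le\frac34\,\mathbb V+\frac9{2\gamma}.
\]
\end{theorem}

The upper bound in \cite{YWZ} is $(1+\frac\pi2)(\mathbb V+\frac3\gamma)$.

\subsection{Central limit theorem}

\begin{theorem}\label{thm:clt}
There is a universal constant $C$ such that \eqref{eq:clt} holds for all $\gamma>0$, all $t>0$, and all $f\in C^1(\cX)$ with $\norm{\nabla f}_\infty<\infty$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

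The bound \eqref{eq:clt} has two independent sources. The geometry and the degenerate noise are handled by Lemma~\ref{lem:moments}. The rate $t^{-1/2}$ comes from Lemma~\ref{lem:mart}, a statement about general Markov chains. The factor $1+\log\alpha$ enters only through the truncation level in Lemma~\ref{lem:fourth}, and we do not know whether it can be removed. We have not revisited the remaining results of \cite{YWZ}, such as the monotonicity properties of $\mathbb V$ and its values in examples.

\subsection*{Declaration of AI use}
This paper was written by an AI model, Claude.

\appendix

\section{Proofs for the decay of the semigroup}\label{app:decay}

\subsection{A core of the generator}\label{app:core}

This is the usual cutoff argument \cite{HN,YWZ}, included for completeness. By It\^o's formula, $C_c^\infty(T\cX)\subset\Dom(\cL)$. To see that it is a core, it suffices to show that any $\psi\in L^2(\mu)$ orthogonal to $(1-\cL)C_c^\infty(T\cX)$ vanishes.

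Such a $\psi$ solves $\psi=(\mathcal S-\cA)\psi$ in distributions. The vertical vector fields and their brackets with $\cA$ span the tangent spaces of $T\cX$, so $\psi$ is smooth by H\"ormander's theorem \cite[Theorem~1.1]{Hor}. Multiplying by $\zeta^2\psi$ with $\zeta\in C_c^\infty(T\cX)$ and integrating by parts gives
\[
\mu(\zeta^2\psi^2)+\gamma\norm{\nabla_v(\zeta\psi)}^2=\mu\bigl(\psi^2(\zeta\cA\zeta+\gamma|\nabla_v\zeta|^2)\bigr).
\]
Take $\zeta=\eta(x)\vartheta(H/n)$ with smooth $[0,1]$-valued cutoffs, where $\eta$ has compact support, $\vartheta=1$ on $[0,1]$, and $\vartheta=0$ on $[2,\infty)$. Then $|\cA\zeta|\le2\sqrt n\norm{\nabla\eta}_\infty$ and $|\nabla_v\zeta|\le C/\sqrt n$. By completeness we can let $\eta\to1$ with $\norm{\nabla\eta}_\infty\to0$. Then $n\to\infty$ gives $\psi=0$.

\subsection{The moment equations}

The map $u\mapsto v\cdot\nabla\Lambda^{-1}u$ is an isometry from $\cH$ into $L_0^2(\mu)$, and its range is orthogonal to $\cH$. Let $\Pi_1:L_0^2(\mu)\to\cH$ be its adjoint. Thus, for $\psi\in L_0^2(\mu)$ and $g\in\Dom(\Lambda)$,
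\begin{equation}\label{eq:pi1}
\mu(\psi\,v\cdot\nabla g)=\mu\bigl((\Lambda g)\,\Pi_1\psi\bigr),\qquad
\norm{\Pi_0\psi}^2+\norm{\Pi_1\psi}^2\le\norm\psi^2 .
\end{equation}
We call $\Pi_0\psi$ the density and $\Pi_1\psi$ the current of $\psi$. On $\cH$ define the commuting self-adjoint operators
\[
\Gamma:=\gamma\Lambda^{-1},\qquad\Theta:=(1+K\Lambda^{-2})^{1/2}.
\]
They satisfy $0\le\Gamma\le\gamma/\sqrt m$ and $1\le\Theta^2\le1+K/m$.

\begin{lemma}\label{lem:moments}
Let $\psi\in\Dom(\cL)\cap L_0^2(\mu)$, $a=\Pi_0\psi$ and $b=\Pi_1\psi$. There is $c\in\cH$ such that
\[
\Lambda^{-1}\Pi_0\cL\psi=-b,\qquad
\Lambda^{-1}\Pi_1\cL\psi=a-\Gamma b-\Theta c,\qquad
\norm b^2+\norm c^2\le\norm{\nabla_v\psi}^2 .
\]
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\cX)$ and $u=\Lambda^2g$. Such functions $u$ are dense in $\cH$. With $\varrho=g$, equations \eqref{eq:form} and \eqref{eq:pi1} give $\mu(g\,\cL\psi)=-\mu(b\,\Lambda g)$. Hence $\Lambda^{-2}\Pi_0\cL\psi=-\Lambda^{-1}b$, which is the first identity.

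Define $c$ by the second identity. For $\varrho=v\cdot\nabla g$ we have $\cA\varrho=(v\cdot\nabla^2g\,v-\Delta g)-u$. So \eqref{eq:form}, \eqref{eq:gauss} and \eqref{eq:pi1} give
\[
\mu\bigl(u\,\Lambda^{-1}\Pi_1\cL\psi\bigr)=\mu(\varrho\,\cL\psi)=\mu(ua)-\mu(\nabla_v\psi\cdot\nabla^2g\,v)-\mu(u\,\Gamma b).
\]
That is, $\mu(c\,\Theta u)=\mu(\nabla_v\psi\cdot\nabla^2g\,v)$.

The field $W=\nabla\Lambda^{-1}b$ does not depend on $v$, so it is orthogonal to $\nabla^2g\,v$. By \eqref{eq:gauss} and \eqref{eq:pi1}, $\mu(\nabla_v\psi\cdot W)=\norm b^2=\norm W^2$. By \eqref{eq:bochner}, $\norm{\nabla^2g\,v}\le\norm{\Theta u}$. Therefore
\[
|\mu(c\,\Theta u)|\le\norm{\nabla_v\psi-W}\,\norm{\Theta u}=\bigl(\norm{\nabla_v\psi}^2-\norm b^2\bigr)^{1/2}\norm{\Theta u}.
\]
The functions $\Theta u$ are dense in $\cH$, and the bound on $c$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}

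Fix $\psi\in\Dom(\cL)\cap L_0^2(\mu)$ and write $\psi_t=e^{t\cL}\psi$. Such $\psi$ are dense in $L_0^2(\mu)$, so it is enough to treat them.

\begin{lemma}\label{lem:lyap}
Let $T>0$. If a $C^1$ function $E$ satisfies $0\le E(t)\le T\norm{\psi_t}^2$ and $E'(t)\le-\norm{\psi_t}^2$ for all $t\ge0$, then $\norm{\psi_t}^2\le e^{1-t/T}\norm\psi^2$.
\end{lemma}

\begin{proof}
Gr\"onwall's lemma gives $E(t)\le Te^{-t/T}\norm\psi^2$. Since $\norm{\psi_t}$ is nonincreasing, the claim is clear for $t\le T$. For $t\ge T$ we have $T\norm{\psi_t}^2\le\int_{t-T}^t\norm{\psi_s}^2\D s\le E(t-T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $a,b,c$ be given by Lemma~\ref{lem:moments} for $\psi_t$, and set
\[
q:=\beta a+b,\qquad \Xi:=\Gamma+\beta+\beta^{-1},\qquad Q:=\mu\bigl(q\,\Xi^{-1}\Lambda^{-1}q\bigr).
\]
Equation \eqref{eq:beta} has two consequences. First, $\Xi\Lambda\ge\gamma+\beta^{-1}\sqrt m\ge2\gamma$. Since $\norm q^2\le(1+\beta^2)\norm{\psi_t}^2$ by \eqref{eq:pi1}, this gives
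\begin{equation}\label{eq:Q}
0\le Q\le\frac{1+\beta^2}{2\gamma}\norm{\psi_t}^2=\frac{\beta^2}{2\lambda}\norm{\psi_t}^2 .
\end{equation}
Second, $2\beta^{-1}\Xi-\Xi^2=\beta^{-2}-(\Gamma+\beta)^2\ge\Theta^2$.

By Lemma~\ref{lem:moments}, the time derivative of $q$ satisfies $\Lambda^{-1}q'=\beta^{-1}q-\Xi b-\Theta c$. With $y=\Xi^{-1}q$ we obtain
\begin{align*}
Q'&=2\beta^{-1}\mu(y\,\Xi y)-2\mu(qb)-2\mu(c\,\Theta y)\\
&\ge\norm q^2-2\mu(qb)+\norm{\Theta y}^2-2\mu(c\,\Theta y)\\
&\ge\norm{q-b}^2-\norm b^2-\norm c^2\ \ge\ \beta^2\norm a^2-\norm{\nabla_v\psi_t}^2 .
\end{align*}
Put $E:=\frac1{2\lambda}\norm{\psi_t}^2-\beta^{-2}Q$. By \eqref{eq:Q}, $0\le E\le\frac1{2\lambda}\norm{\psi_t}^2$. By \eqref{eq:energy} and $\gamma/\lambda=1+\beta^{-2}$,
\[
E'\le-\norm{\nabla_v\psi_t}^2-\norm a^2\le-\norm{\psi_t}^2 .
\]
Lemma~\ref{lem:lyap} with $T=1/(2\lambda)$ proves the decay.

The equality in \eqref{eq:rate} is a rearrangement of \eqref{eq:beta}. The inequalities hold because \eqref{eq:beta} implies $\beta^2(1+\beta^2)\le1$, that is, $\beta^2\le\frac{\sqrt5-1}2$.
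\end{proof}

\section{Proofs for the asymptotic variance}\label{app:variance}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Apply Lemma~\ref{lem:moments} to $\phi$. Since $\cL\phi=-f$ and $\Pi_1f=0$, it reads
\[
b=\Lambda^{-1}f,\qquad a=\Gamma b+\Theta c,\qquad\norm b^2+\norm c^2\le\frac{\sigma_f^2}{2\gamma}.
\]
By the Cauchy--Schwarz inequality, $\norm a^2\le\frac{\gamma^2+m+K}m\cdot\frac{\sigma_f^2}{2\gamma}$. The three bounds in \eqref{eq:variance} now follow, in order, from
\[
\sigma_f^2=2\mu(fa),\qquad \norm\phi^2\le\norm a^2+\frac{\sigma_f^2}{2\gamma},\qquad \mu(fg)=\mu(b\,\Lambda g).\qedhere
\]
\end{proof}

\section{Proofs for the relation to the mixing time}\label{app:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Operator norms are taken on $L_0^2(\mu)$. Let $J\psi(x,v)=\psi(x,-v)$. Since $J$ anticommutes with $\cA$ and commutes with $\mathcal S$, the operator $J\cL$ is symmetric on the core, and hence on $\Dom(\cL)$. It follows that $J\cR$ is self-adjoint, that is, $\cR^*=J\cR J$.

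\emph{Step 1: $t_{\rm mix}\le\frac32\norm\cR+\frac3\gamma$.} With $\psi_t$ as in Lemma~\ref{lem:lyap}, put
\[
E:=\tfrac12\,\mu(\psi_t\,J\cR\psi_t)+\gamma^{-1}\norm{\psi_t}^2 .
\]
By \eqref{eq:energy}, $\norm{\psi_t-J\psi_t}\le2\norm{\psi_t-\Pi_0\psi_t}\le2\norm{\nabla_v\psi_t}$. Therefore
\[
E'=-\mu(\psi_tJ\psi_t)-2\norm{\nabla_v\psi_t}^2=-\norm{\psi_t}^2+\tfrac12\norm{\psi_t-J\psi_t}^2-2\norm{\nabla_v\psi_t}^2\le-\norm{\psi_t}^2 .
\]
As $E\to0$ by Theorem~\ref{thm:decay}, we have $E\ge0$. Lemma~\ref{lem:lyap} applies with $T=\frac12\norm\cR+\frac1\gamma$ and gives $t_{\rm mix}\le3T$.

\emph{Step 2: $\norm\cR\le\frac12\mathbb V+\frac1\gamma$.} Let $\Pi_\perp=1-\Pi_0$, and note that $J\Pi_0=\Pi_0J=\Pi_0$. The block $\Pi_0\cR\Pi_0$ is self-adjoint with quadratic form $\sigma_f^2/2$, so its norm is $\mathbb V/2$. By \eqref{eq:energy}, $\gamma\norm{\Pi_\perp\cR\zeta}^2\le\mu(\zeta\,\cR\zeta)$ for $\zeta\in L_0^2(\mu)$. Taking $\zeta$ in the range of $\Pi_0$, and then of $\Pi_\perp$, gives
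\[
\norm{\Pi_\perp\cR\Pi_0}^2\le\frac{\mathbb V}{2\gamma},\qquad\norm{\Pi_\perp\cR\Pi_\perp}\le\frac1\gamma .
\]
Also $(\Pi_0\cR\Pi_\perp)^*=J\Pi_\perp\cR\Pi_0$, so the two off-diagonal blocks have the same norm. The $2\times2$ matrix of these four bounds is symmetric of rank one, so its norm is its trace $\frac12\mathbb V+\frac1\gamma$. Steps 1 and 2 prove the upper bound.

\emph{Step 3: the lower bound.} Summing a geometric series gives $\norm\cR\le t_{\rm mix}/(1-e^{-1})$, and clearly $\norm\cR\ge\mathbb V/2$. It remains to show $\norm\cR\ge1/(2\gamma)$. The functions
\[
F_n=n(1-e^{-H/n}),\qquad \cL F_n=\gamma e^{-H/n}\bigl(d-(1+\tfrac1n)|v|^2\bigr)
\]
are smooth and bounded, so $F_n\in\Dom(\cL)$ by It\^o's formula. Thus $\norm{F_n-\Pi_0F_n}\le\norm{F_n-\mu(F_n)}\le\norm\cR\,\norm{\cL F_n}$. By dominated convergence, the left side tends to $\frac12\norm{|v|^2-d}$ and $\norm{\cL F_n}$ tends to $\gamma\norm{|v|^2-d}$.
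\end{proof}

\section{Proofs for the central limit theorem}\label{app:clt}

\subsection{Martingales driven by a Markov chain}

\begin{lemma}\label{lem:mart}
Let $(\xi_j)_{j\ge0}$ be a stationary Markov chain with respect to a filtration $(\cF_j)$, with marginal $\mu$ and transition operator $P$. Suppose that $\norm{P\psi}_p\le\frac12\norm\psi_p$ for all centered $\psi\in L^p(\mu)$ and $p\in\{\frac43,2\}$. Let $N_n=D_1+\dots+D_n$ be an $(\cF_n)$-martingale with $N_0=0$, $\E D_j^2=1$ and $\E D_j^4\le\kappa^2$. Suppose that the law of $(\xi_j,D_j)$ given $\cF_{j-1}$ is a function of $\xi_{j-1}$. Then
\[
w_n:=\mathcal W_1\bigl(\mathrm{Law}(N_n),\mathcal N(0,n)\bigr)\le C\kappa\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Note that $\kappa\ge1$. Let $\chi$ be a standard Gaussian variable independent of everything else.

\emph{Step 1: a covariance identity.} Let $Y\in L^{4/3}$ be a function of $(\xi_j,D_j)$, and write $\E[Y\mid\cF_{j-1}]=\E Y+\psi(\xi_{j-1})$. Let $G$ be Lipschitz. Telescoping $G(N_{j-1})$ and using the Markov property gives
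\begin{equation}\label{eq:cov}
\mathrm{Cov}\bigl(Y,G(N_{j-1})\bigr)=\sum_{i=1}^{j-1}\E\Bigl[(P^{j-1-i}\psi)(\xi_i)\,\bigl(G(N_i)-G(N_{i-1})\bigr)\Bigr].
\end{equation}
Since $\norm\psi_{4/3}\le2\norm Y_{4/3}$ and $\norm{D_i}_4\le\sqrt\kappa$, H\"older's inequality yields
\begin{equation}\label{eq:decor}
\bigl|\E[Y\,G(N_{j-1})]\bigr|\le\norm Y_1\,|\E G(N_{j-1})|+4\sqrt\kappa\,\norm Y_{4/3}\norm{G'}_\infty .
\end{equation}

\emph{Step 2: third derivatives.} Fix $n\ge1$, a $1$-Lipschitz function $\ell$ and a number $\varepsilon\ge1$. Put $w:=\max_{i<n}w_i$ and, for $0\le j\le n$,
\[
G_j(y):=\E\,\ell\bigl(y+\sqrt{\varepsilon^2+n-j}\,\chi\bigr),\qquad\delta_j:=\norm{G_j^{(4)}}_\infty .
\]
Differentiating the Gaussian kernel gives $\norm{G_0'''}_\infty\le C/n$ and $\delta_j\le C(\varepsilon^2+n-j)^{-3/2}$. In particular $\sum_j\delta_j\le C/\varepsilon$. We have $\E G_j'''(\sqrt j\,\chi)=G_0'''(0)$. Comparing $N_i$ with $\sqrt i\,\chi$, and then with $\sqrt j\,\chi$, we get
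\[
|\E G_j'''(N_i)|\le C/n+(w+j-i)\,\delta_j,\qquad0\le i<j\le n .
\]
Now let $1\le i\le j\le n$, and let $Y$ be a function of $(\xi_i,D_i)$ with $\norm Y_1\le\theta\kappa$ and $\norm Y_{4/3}\le\theta\kappa^{3/2}$ for some $\theta>0$. The last display and \eqref{eq:decor} give
\begin{equation}\label{eq:third}
\bigl|\E[Y\,G_j'''(N_{i-1})]\bigr|\le C\theta\,(1+j-i)\,\eta_j,\qquad\eta_j:=\frac\kappa n+\kappa(w+\kappa)\delta_j .
\end{equation}

\emph{Step 3: Lindeberg's replacement.} Since $G_{j-1}(y)=\E G_j(y+\chi)$, Taylor's formula and the martingale property give
\[
\E G_j(N_j)-\E G_{j-1}(N_{j-1})=\tfrac12\E\bigl[(D_j^2-1)G_j''(N_{j-1})\bigr]+\tfrac16\E\bigl[D_j^3\,G_j'''(N_{j-1})\bigr]+O(\kappa^2\delta_j).
\]
The last term is $O(\eta_j)$. So is the middle term, by \eqref{eq:third} with $Y=D_j^3$, $i=j$ and $\theta=1$.

For the first term, use \eqref{eq:cov} with $Y=D_j^2-1$ and $G=G_j''$. Here $\E Y=0$ and $\norm\psi_2\le\kappa$. Hence $\psi_i:=P^{j-1-i}\psi$ satisfies $\norm{\psi_i}_2\le\theta_i\kappa$, where $\theta_i=2^{-(j-1-i)}$. By Taylor's formula, the $i$th term of \eqref{eq:cov} is
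\[
\E\bigl[\psi_i(\xi_i)D_i\,G_j'''(N_{i-1})\bigr]+O\bigl(\delta_j\norm{\psi_i}_2\norm{D_i}_4^2\bigr).
\]
The remainder is $O(\theta_i\kappa^2\delta_j)$. By H\"older's inequality, \eqref{eq:third} applies to $\psi_i(\xi_i)D_i$ with $\theta=\theta_i$. Since $\sum_i\theta_i(1+j-i)\le C$, the first term is also $O(\eta_j)$.

\emph{Step 4: induction.} Sum over $j=1,\dots,n$. Replacing $\E G_n(N_n)$ by $\E\ell(N_n)$, and $G_0(0)$ by $\E\ell(\sqrt n\,\chi)$, costs at most $\varepsilon$ each. Taking the supremum over $\ell$, we find a universal $C_0\ge1$ such that
\[
w_n\le2\varepsilon+C_0\kappa+\frac{C_0\kappa\,(w+\kappa)}\varepsilon .
\]
The choice $\varepsilon=2C_0\kappa$ gives $w_n\le6C_0\kappa+\frac12\max_{i<n}w_i$. As $w_0=0$, it follows that $w_n\le12C_0\kappa$ for every $n$.
\end{proof}

\subsection{The fourth moment over one relaxation time}

Theorem~\ref{thm:clt} is trivial for constant $f$. Both sides of \eqref{eq:clt} are homogeneous in $f$ and unchanged by adding a constant. We therefore assume $\mu(f)=0$ and $\norm{\nabla f}_\infty^2=m$, and we put
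\[
\sigma:=\sigma_f>0,\qquad \tau:=\frac3\lambda,\qquad S_t:=\int_0^tf(X_s)\,\D s,\qquad M_t:=S_t+\phi(Z_t)-\phi(Z_0).
\]
By \eqref{eq:ito}, $M_t$ is a martingale with $\E M_t^2=\sigma^2t$. By \eqref{eq:rate} and Theorem~\ref{thm:variance},
\begin{equation}\label{eq:tau}
\tau\le\frac{9\gamma\alpha^2}m,\qquad\norm{S_t-M_t}_2\le2\norm\phi\le\sigma\sqrt\tau\quad\text{for all }t\ge0 .
\end{equation}
Let $P=e^{\tau\cL}$. The operator $\psi\mapsto P\psi-\mu(\psi)$ has norm at most $e^{-5/2}<\frac18$ on $L^2(\mu)$ by Theorem~\ref{thm:decay}. It has norm at most $2$ on $L^1(\mu)$ and on $L^\infty(\mu)$. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:half}
\norm{P\psi}_p\le\tfrac12\norm\psi_p\qquad\text{for centered }\psi\in L^p(\mu)\text{ and }p\in\{\tfrac43,2,4\}.
\end{equation}

\begin{lemma}\label{lem:fourth}
We have $\E M_\tau^4\le C(1+\log\alpha)^2\sigma^2\tau^3$.
\end{lemma}

\begin{proof}
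Let $h=\int_0^\tau e^{s\cL}f\,\D s$, so that $h(Z_0)=\E[S_\tau\mid Z_0]$ and $\phi=\sum_{k\ge0}P^kh$. By \eqref{eq:half}, $\norm\phi_4\le2\norm{S_\tau}_4$, and hence $\norm{M_\tau}_4\le5\norm{S_\tau}_4$. It remains to bound $\E S_\tau^4$.

All moments of $f$ are finite, and for every integer $k\ge0$,
\begin{equation}\label{eq:fmoments}
\mu(f^4)\le\frac{9m}{2\gamma}\,\sigma^2,\qquad\mu(f^{2k+4})\le(k+3)^{2k}\mu(f^4).
\end{equation}
The first bound is the last inequality of \eqref{eq:variance} with $g=f^3$. For the second, the Poincar\'e inequality gives $\mu(f^2)\le1$ and
\[
\mu(f^{2j})\le\mu(f^j)^2+j^2\mu(f^{2j-2})\le(1+j^2)\,\mu(f^{2j-2}),
\]
where the last step is Cauchy--Schwarz. Apply this for $j=3,\dots,k+2$.

Now use $y^4\le r^2y^2+r^{-2k}y^{2k+4}$ with $y=S_\tau$ and $r=e(k+3)\tau$. We have $\E S_\tau^2\le4\sigma^2\tau$ by \eqref{eq:tau}, and $\E S_\tau^{2k+4}\le\tau^{2k+4}\mu(f^{2k+4})$ by Jensen's inequality. So \eqref{eq:fmoments} and \eqref{eq:tau} give
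\[
\E S_\tau^4\le4r^2\sigma^2\tau+e^{-2k}\tau^4\mu(f^4)\le C\sigma^2\tau^3\bigl((k+3)^2+e^{-2k}\alpha^2\bigr).
\]
Take $k=\lceil\log\alpha\rceil$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\cF_j$ be generated by $(Z_s)_{s\le j\tau}$, and set
\[
\xi_j=Z_{j\tau},\qquad D_j=\frac{M_{j\tau}-M_{(j-1)\tau}}{\sigma\sqrt\tau},\qquad\kappa=\frac{\norm{M_\tau}_4^2}{\sigma^2\tau}\ge1 .
\]
Each $D_j$ is the same functional of the path on $[(j-1)\tau,j\tau]$. By stationarity, the Markov property and \eqref{eq:half}, Lemma~\ref{lem:mart} applies.

Given $t>0$, let $n=\lfloor t/\tau\rfloor$. By \eqref{eq:tau}, $\norm{S_t-M_{n\tau}}_2\le2\sigma\sqrt\tau$. The distance between $\mathcal N(0,\sigma^2n\tau)$ and $\mathcal N(0,\sigma^2t)$ is at most $\sigma\sqrt\tau$. Lemmas~\ref{lem:mart} and~\ref{lem:fourth} and \eqref{eq:tau} therefore give
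\[
\mathcal W_1\bigl(\mathrm{Law}(S_t),\mathcal N(0,\sigma^2t)\bigr)\le(3+C\kappa)\,\sigma\sqrt\tau\le C\,\frac{\norm{M_\tau}_4^2}{\sigma\sqrt\tau}\le C(1+\log\alpha)\,\tau\le C(1+\log\alpha)\,\frac{\gamma\alpha^2}m .
\]
Dividing by $\sqrt t$ and restoring the factor $\norm{\nabla f}_\infty/\sqrt m$ gives \eqref{eq:clt}.
\end{proof}

\end{document}
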